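# The Galois cohomology of $\mathbf A_{\rm inf}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the continuous cohomology of the absolute Galois group of a $p$-adic field with values in $\mathbf A_{\rm inf}\otimes T$, for every $\mathbf Z_p$-representation $T$. The proof rests on a normal basis theorem for $W(\mathbf C_p^\flat)/\mathbf A_{\rm inf}$.

**Contents.** Introduction · 1. Period rings and their cochains · 2. The Kummer tower · 3. The Galois module $\widetilde{\mathbf A}^-$ · 4. Description of the cocycles · 5. Application to $\mathbf A_{\rm inf}$ and $\widetilde{\mathbf A}$

## Introduction

Let $K$ be a finite extension of $\mathbf Q_p$, with degree $d$, ramification index $e$, residue field $k$ and absolute Galois group $G_K$. Let $\widetilde{\mathbf E}=\mathbf C_p^\flat$, with ring of integers $\widetilde{\mathbf E}^+$ and maximal ideal $\widetilde{\mathbf E}^{++}$. Put
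$$\widetilde{\mathbf A}=W(\widetilde{\mathbf E}),\quad \mathbf A_{\rm inf}=W(\widetilde{\mathbf E}^+),\quad \widetilde{\mathbf A}^{++}=W(\widetilde{\mathbf E}^{++}),\quad \widetilde{\mathbf A}^-=\widetilde{\mathbf A}/\mathbf A_{\rm inf},\quad \breve{\mathbf Z}_p=W(\overline{\mathbf F}_p).$$
A *representation* is a finitely generated $\mathbf Z_p$-module with a continuous linear action of $G_K$. Cohomology is always continuous, and $p=2$ is allowed.

Tate [Ta] computed the cohomology of $G_K$ with values in $\mathbf C_p(j)$. That of $\mathbf B_{\rm dR}$ and $\mathbf B_{\rm cris}^{\varphi=1}$ can be deduced from it [BK], and that of $\mathcal O_{\mathbf C_p}$ is known up to explicitly bounded torsion [BSSW]. All these rings are built from $\mathbf A_{\rm inf}$. To our knowledge, the cohomology of $\mathbf A_{\rm inf}$ itself has not been determined for general $K$, even modulo $p$. Normalized traces only reduce the question to the field of norms, on which the Galois action is still infinite, and the resulting $H^1$ is not finitely generated over $\mathbf Z_p$.

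We show that the answer is simple once Frobenius is treated as a scalar. Consider the rings
$$R=\varprojlim(\mathbf Z/p^n)[\varphi^{\pm1}]\ \subset\ \Lambda_0=\varprojlim \mathbf Z_p[\varphi]_{(p)}/p^n\ \subset\ \Lambda=\varprojlim(\mathbf Z/p^n)((\varphi)).$$
The last two are complete discrete valuation rings with uniformizer $p$ and residue fields $\mathbf F_p(\varphi)$ and $\mathbf F_p((\varphi))$.

Choose a uniformizer $\pi$ of $K$, an element $u=(\pi,\pi^{1/p},\dots)$ of $\widetilde{\mathbf E}$, and a basis $B$ of $k$ over $\mathbf F_p$. Set
$$e^*=\tfrac{pe}{p-1},\qquad I=\{i\in\mathbf Z:\ 0<i<e^*,\ p\nmid i\}.$$

**Theorem 0.1.** *Let $T$ be a representation of $G_K$.*

(i) *$H^n(G_K,\widetilde{\mathbf A}^{++}\otimes T)=0$ for $n\ne1$, and there is an isomorphism of $\Lambda$-modules, functorial in $T$,*
$$H^1(G_K,\widetilde{\mathbf A}^{++}\otimes T)\cong(\Lambda\otimes T)^d.$$

(ii) *We have*
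$$H^n(G_K,\mathbf A_{\rm inf}\otimes T)\cong\begin{cases}(\breve{\mathbf Z}_p\otimes T)^{G_K}&\text{if }n=0,\\ (\Lambda\otimes T)^d\oplus H^1(G_K,\breve{\mathbf Z}_p\otimes T)&\text{if }n=1,\\ 0&\text{if }n\ge2.\end{cases}$$

(iii) *The cocycles $\sigma\mapsto(\sigma-1)(bu^{-i})$, for $b\in B$ and $i\in I$, give a basis of $H^1(G_K,\widetilde{\mathbf E}^{++})$ over $\mathbf F_p((\varphi))$.*

(iv) *If $K(\mu_p)/K$ is ramified, there are isomorphisms of $R$-modules*
$$H^1(G_K,\mathbf A_{\rm inf})\cong\Lambda^d\oplus(\Lambda_0/R)^d,\qquad H^1(G_K,\widetilde{\mathbf A})\cong(\Lambda/R)^d.$$

The terms involving $\breve{\mathbf Z}_p$ come from the cohomology of inertia, so the new information is in (i). The isomorphism there depends on a choice, but it is explained by a canonical one. Put $\mathbf M(T)=(\widetilde{\mathbf A}^-\otimes T)^{G_K}$.

**Theorem 0.2.** (i) *As a $\Lambda_0[G_K]$-module, $\widetilde{\mathbf A}^-$ is isomorphic to $\mathcal C(G_K,\Lambda_0)^d$, where $G_K$ acts on continuous functions by right translation.*

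(ii) *For every representation $T$, the connecting map induces an isomorphism*
$$\Lambda\otimes_{\Lambda_0}\mathbf M(T)\xrightarrow{\sim}H^1(G_K,\widetilde{\mathbf A}^{++}\otimes T).$$

In particular, $\mathbf C_p^\flat/\mathcal O_{\mathbf C_p^\flat}$ is the regular representation of $G_{\mathbf Q_p}$ over $\mathbf F_p(\varphi)$.

*Remark 0.3.* (i) Let $H$ be the absolute Galois group of $\mathbf Q_p(\mu_{p^\infty})$. Colmez [Co] identifies $\mathbf A_{\rm inf}^H$ with a space of measures on $\mathbf Q_p$. Colmez and Wang [CW] identify $(\widetilde{\mathbf A}^-)^H$, up to a twist, with the functions on $\mathbf Q_p$ that are almost periodic at infinity, modulo constants. The case $K=\mathbf Q_p$, $T=\mathbf Z_p$ of Theorem 0.1 can be extracted from these descriptions. Since $\mathbf F_p(\varphi)$ consists of the Laurent series with eventually periodic coefficients, the second description is a canonical form of the $H$-invariant part of Theorem 0.2(i). We use the dévissage of $\widetilde{\mathbf A}^-$ found in [CW], where invariants under open subgroups are also counted.

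(ii) Le Borgne [LB] uses the tower $K(\pi^{1/p^n})$ to optimize the Ax–Sen–Tate theorem, and describes $H^1(G_K,\mathcal O_{\overline K})$ by twist-recurrent sequences when $K$ is unramified. Lemma 2.1 is the characteristic $p$ analogue of his basic estimate. The set $I$ is the one that indexes the classical Hensel–Shafarevich generators of the principal units.

(iii) Herr's complex [He] gives the kernel and cokernel of $\varphi-1$ on $H^1(G_K,\widetilde{\mathbf A}\otimes T)$. Proposition 5.1 gives the module itself. We do not treat $\mathbf A_{\rm cris}$ or $\mathbf B_{\rm cris}$.

## 1. Period rings and their cochains

### Topologies

Let $v$ be the valuation of $\widetilde{\mathbf E}$, normalized by $v(u)=1/e$. For $a\in\mathbf R$, let $\widetilde{\mathbf E}^{>a}$ be the set of $x$ with $v(x)>a$. The decompositions
$$\widetilde{\mathbf E}^+=\overline{\mathbf F}_p\oplus\widetilde{\mathbf E}^{++},\qquad \mathbf A_{\rm inf}=\breve{\mathbf Z}_p\oplus\widetilde{\mathbf A}^{++}$$
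are stable under $\varphi$ and $G_K$. We put
$$\widetilde{\mathbf E}^-=\widetilde{\mathbf E}/\widetilde{\mathbf E}^+,\qquad \widetilde{\mathbf E}^\circ=\widetilde{\mathbf E}/\widetilde{\mathbf E}^{++},\qquad \widetilde{\mathbf A}^\circ=\widetilde{\mathbf A}/\widetilde{\mathbf A}^{++}.$$

Let $X$ be one of $\widetilde{\mathbf A}$, $\mathbf A_{\rm inf}$, $\widetilde{\mathbf A}^{++}$, $\breve{\mathbf Z}_p$, $\widetilde{\mathbf A}^-$, $\widetilde{\mathbf A}^\circ$. It is $p$-adically complete and torsion-free, and $X/p$ is the corresponding module in characteristic $p$. We give $W_n(\widetilde{\mathbf E})=\widetilde{\mathbf E}^n$ the product topology, $X/p^n$ the subquotient topology, and $X$ the limit topology. For the last three choices of $X$, the modules $X/p^n$ are discrete.

The maps $X\to X/p^n$ have continuous sections. Hence, for $S$ profinite, $\mathcal C(S,X\otimes T)=\mathcal C(S,X)\otimes T$, and this is exact in $T$. The evident short exact sequences among the modules $X$ also remain exact on continuous functions. We therefore have the usual long exact sequences, as well as
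$$0\to{\varprojlim_m}^1H^{n-1}(G_K,X\otimes T/p^m)\to H^n(G_K,X\otimes T)\to\varprojlim_mH^n(G_K,X\otimes T/p^m)\to0.\tag{1.1}$$

### Action of Frobenius

**Lemma 1.2.** (i) *The action of $\varphi$ makes $\widetilde{\mathbf A}^-$ a $\Lambda_0$-module and $H^n(G_K,\widetilde{\mathbf A}^{++}\otimes T)$ a $\Lambda$-module.*

(ii) *If $pT=0$, then*
$$H^n(G_K,\widetilde{\mathbf E}^-\otimes T)=\mathbf F_p(\varphi)\otimes_{\mathbf F_p[\varphi]}H^n(G_K,\widetilde{\mathbf E}^\circ\otimes T).$$

*Proof.* Let $P\in\mathbf F_p[\varphi]$ be nonzero. It is surjective on $\widetilde{\mathbf E}$, which is algebraically closed. If $v(x)<0$, then $v(Px)=p^{\deg P}v(x)<0$. So $P$ is bijective on $\widetilde{\mathbf E}^-$. By dévissage, every element of $\mathbf Z_p[\varphi]$ not divisible by $p$ is bijective on $\widetilde{\mathbf A}^-/p^n$, and this gives the action of $\Lambda_0$.

The powers of $\varphi$ tend to $0$ uniformly on compact subsets of the complete group $\widetilde{\mathbf A}^{++}/p^n$. So $\Lambda$ acts on continuous cochains, which proves (i).

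The kernel $\overline{\mathbf F}_p$ of $\widetilde{\mathbf E}^\circ\to\widetilde{\mathbf E}^-$ is a torsion $\mathbf F_p[\varphi]$-module. Thus $\widetilde{\mathbf E}^-=\mathbf F_p(\varphi)\otimes\widetilde{\mathbf E}^\circ$. This gives (ii), because the cohomology of discrete modules commutes with filtered colimits. ∎

### Perfectoid descent

Let $L\subset\overline K$ be a field with perfectoid completion, and let $\widetilde{\mathbf E}_L\subset\widetilde{\mathbf E}$ be its tilt. We use the following classical facts ([Ta], [Wi], [Sc]).

- One has $\widetilde{\mathbf E}^{G_L}=\widetilde{\mathbf E}_L$, and $H^n(G_L,\widetilde{\mathbf E}^+)$ is killed by the maximal ideal of $\widetilde{\mathbf E}_L^+$ for $n\ge1$.
- The field $K_\pi=\bigcup K(\pi^{1/p^n})$ has perfectoid completion. Its tilt consists of the series $\sum_{\alpha\in\mathbf Z[1/p]}a_\alpha u^\alpha$, with $a_\alpha\in k$, having finitely many nonzero terms in each range $\alpha\le N$.
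- The field $K_\infty=K(\mu_{p^\infty})$ has perfectoid completion. Its tilt is the closure of $\bigcup\varphi^{-n}(E)$, where the field of norms $E$ is a local field of characteristic $p$ stable under $G_K$.

**Lemma 1.3.** *For $L$ as above and $a\in\mathbf R$, the $G_L$-modules $\widetilde{\mathbf E}^{>a}$ and $\widetilde{\mathbf E}$ have no cohomology in positive degrees. In particular $(\widetilde{\mathbf E}/\widetilde{\mathbf E}^{>a})^{G_L}=\widetilde{\mathbf E}_L/\widetilde{\mathbf E}_L^{>a}$.*

*Proof.* By compactness, a cocycle $f$ with values in $\widetilde{\mathbf E}^{>a}$ has all its values of valuation $\ge a'$ for some $a'>a$. Choose $y,z\in\widetilde{\mathbf E}_L$ with $a<v(z)<v(y)\le a'$. Then $f/z=(y/z)(f/y)$ is the coboundary of a cochain $g$ with values in $\widetilde{\mathbf E}^+$, so $f$ is the coboundary of $zg$. Finally, a cocycle with values in $\widetilde{\mathbf E}$ has values in some $\widetilde{\mathbf E}^{>a}$. ∎

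## 2. The Kummer tower

### 2.1. The valuation of a coboundary

For $x\in\widetilde{\mathbf E}$, let $\partial x$ be the function $\sigma\mapsto\sigma(x)-x$ on $G_K$. For a continuous function $f$ on $G_K$, put $v(f)=\min_\sigma v(f(\sigma))$.

Write a nonzero $\alpha\in\mathbf Z[1/p]$ as $p^ji$, with $i\in\mathbf Z$ prime to $p$, and set
$$\theta(\alpha)=p^j(i+e^*).$$
Since $v_p(e^*)\ge1$, we have $v_p(\theta(\alpha))=j$. Thus $\theta(\alpha)$ determines $j$, and then $i$: **the map $\theta$ is injective.** Note also that $\theta(\alpha)>\alpha$.

**Lemma 2.1.** *If $x=\sum a_\alpha u^\alpha\in\widetilde{\mathbf E}_{K_\pi}$, then*
$$e\,v(\partial x)=\min\{\theta(\alpha):\ \alpha\ne0,\ a_\alpha\ne0\}.$$
*In particular $\widetilde{\mathbf E}^{G_K}=k$.*

*Proof.* Let $\varepsilon=(1,\zeta_p,\dots)$, so that $v(\varepsilon^z-1)=p^{v_p(z)}\frac p{p-1}$ for $z\in\mathbf Q_p^*$. We have $\sigma(u)=\varepsilon^{c(\sigma)}u$ with $c(\sigma)\in\mathbf Z_p$. Hence
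$$(\sigma-1)u^\alpha=(\varepsilon^{\alpha c(\sigma)}-1)u^\alpha$$
has valuation $\ge\theta(\alpha)/e$, with equality when $c(\sigma)$ is a unit. Such a $\sigma$ exists because $\pi^{1/p}\notin K$. For this $\sigma$, the nonzero terms of $(\sigma-1)x$ have pairwise distinct valuations, by the injectivity of $\theta$. The formula follows. ∎

### 2.2. Invariants

Let $m=\lfloor e/(p-1)\rfloor$. Then $\lfloor e^*\rfloor=m+e$ and
$$I=\{1,\dots,m+e\}\smallsetminus\{p,2p,\dots,mp\}.\tag{2.2}$$
So $I$ has $e$ elements and $B\times I$ has $d$ elements.

**Proposition 2.3.** (i) *$(\widetilde{\mathbf E}^\circ)^{G_K}$ is the direct sum of $k$ and the free $\mathbf F_p[\varphi^{\pm1}]$-module with basis $(bu^{-i})_{b\in B,\,i\in I}$.*

(ii) *The same elements form a basis of $(\widetilde{\mathbf E}^-)^{G_K}$ over $\mathbf F_p(\varphi)$. This space therefore has dimension $[K:\mathbf Q_p]$.*

*Proof.* By Lemma 1.3, an element of $\widetilde{\mathbf E}^\circ$ fixed by $G_{K_\pi}$ has a unique representative $x=\sum_{\alpha\le0}a_\alpha u^\alpha$, the sum being finite. It is fixed by $G_K$ if and only if $v(\partial x)>0$. By Lemma 2.1, this means that every nonzero exponent that occurs is of the form $-p^ji$ with $i\in I$. Since $\varphi^j(ku^{-i})=ku^{-p^ji}$, we obtain (i). Part (ii) follows by Lemma 1.2(ii). ∎

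## 3. The Galois module $\widetilde{\mathbf A}^-$

### 3.1. Finite extensions

Write $\mathbb K=\mathbf F_p(\varphi)$. For $L/K$ finite, put $M_L=(\widetilde{\mathbf E}^-)^{G_L}$.

**Proposition 3.1.** *If $L/K$ is finite Galois with group $\Delta$, then $M_L\cong\mathbb K[\Delta]^d$.*

*Proof.* We first show that $M_L$ is projective. Let $S$ be a Sylow $p$-subgroup of $\Delta$. Proposition 2.3, applied to $L$ and to $L^S$, gives
$$\dim M_L=|S|\cdot\dim M_L^S.$$
Choose a linear projection $\lambda:M_L\to M_L^S$. The $S$-equivariant map
$$M_L\to{\rm Map}(S,M_L^S),\qquad x\mapsto(s\mapsto\lambda(sx)),$$
is injective on invariants. It is thus injective, since $S$ is a $p$-group, and then bijective for reasons of dimension. So $M_L$ is free over $\mathbb K[S]$, hence projective over $\mathbb K[\Delta]$.

A projective $\mathbb K[\Delta]$-module is determined by its Brauer character [Se1, §§16 and 18]. As $\dim M_L=d|\Delta|$, it remains to show that $M_L$ is free over $\mathbb K[C]$ for every cyclic subgroup $C$ of order prime to $p$. As in Tate's proof of the Euler–Poincaré formula [Se2, II.5], we reduce this to the normal basis theorem for $L$. In the rest of the proof, $\pi,u,e,m,I$ refer to $L$. We denote by $\mathfrak p$ its maximal ideal and by $k_L$ its residue field.

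Since $H^1(C,1+\mathfrak p)=0$, we can choose $\pi$ so that $\sigma(\pi)/\pi$ is a Teichmüller representative $[z_\sigma]$ for all $\sigma\in C$. A lift of $\sigma$ to $G_K$ then sends $u$ to $z_\sigma\varepsilon^cu$ for some $c\in\mathbf Z_p$. For $i\in I$ and $a\in k_L$, it follows that
$$\sigma(au^{-i})=\sigma(a)z_\sigma^{-i}u^{-i}\quad\text{in }\widetilde{\mathbf E}^-.$$
Thus $k_Lu^{-i}$ is isomorphic, as an $\mathbf F_p[C]$-module, to $V_i=\mathfrak p^{-i}/\mathfrak p^{1-i}$. By Proposition 2.3,
$$M_L\cong\mathbb K\otimes_{\mathbf F_p}\bigoplus_{i\in I}V_i.$$

Raising to the $p$-th power gives $V_i\cong V_{pi}$. By (2.2), we have in the Grothendieck group of the semisimple algebra $\mathbf F_p[C]$
$$\sum_{i\in I}[V_i]=\sum_{i=1}^{m+e}[V_i]-\sum_{i=1}^m[V_{pi}]=\sum_{i=m+1}^{m+e}[V_i]=[\mathfrak p^{-m-e}/p\,\mathfrak p^{-m-e}].$$
The last module is the reduction of a lattice in $L$, and $L$ is free over $\mathbf Q_p[C]$. It is therefore free over $\mathbf F_p[C]$, which concludes the proof. ∎

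### 3.2. The normal basis theorem

*Proof of Theorem 0.2(i).* Let $Y$ be either $\widetilde{\mathbf E}^-$ or $\mathcal C(G_K,\mathbb K)^d$, with $\mathbb K$ discrete. In both cases $Y^{G_L}\cong\mathbb K[{\rm Gal}(L/K)]^d$ for every finite Galois extension $L/K$.

These finite-level modules are injective over the corresponding group algebras. So a map to $Y$ from a submodule of a finite-dimensional discrete $\mathbb K[G_K]$-module extends to the whole module. By Zorn's lemma, $Y$ is injective among discrete $\mathbb K[G_K]$-modules. Being a union of finite-dimensional submodules, it is the injective hull of its socle. Each simple module has the same finite multiplicity in the two socles. Hence
$$\widetilde{\mathbf E}^-\cong\mathcal C(G_K,\mathbb K^d).$$

This isomorphism has the form $x\mapsto(\sigma\mapsto\bar\lambda(\sigma x))$ for a linear map $\bar\lambda:\widetilde{\mathbf E}^-\to\mathbb K^d$. The complete torsion-free $\Lambda_0$-module $\widetilde{\mathbf A}^-$ is the completion of a free module, so $\bar\lambda$ lifts to a linear map $\lambda:\widetilde{\mathbf A}^-\to\Lambda_0^d$. Then
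$$\widetilde{\mathbf A}^-\to\mathcal C(G_K,\Lambda_0^d),\qquad x\mapsto(\sigma\mapsto\lambda(\sigma x)),$$
is an equivariant map between complete torsion-free modules, where $\Lambda_0$ has the $p$-adic topology. It is bijective modulo $p$, hence bijective. ∎

**Corollary 3.2.** *For every representation $T$, we have $H^n(G_K,\widetilde{\mathbf A}^-\otimes T)=0$ for $n\ge1$, and $\mathbf M(T)\cong(\Lambda_0\otimes T)^d$ functorially in $T$.*

*Proof.* The map $f\mapsto(\sigma\mapsto\sigma\cdot f(\sigma))$ identifies $\mathcal C(G_K,\Lambda_0)\otimes T$ with $\mathcal C(G_K,\Lambda_0\otimes T)$, on which $G_K$ acts by translation alone. Shapiro's lemma applies. ∎

## 4. Description of the cocycles

In §§4.1 and 4.2 we assume that $\mu_{2p}\subset K$. Then $\Gamma={\rm Gal}(K_\infty/K)$ is isomorphic to $\mathbf Z_p$. Let $\gamma$ be a topological generator, and write $F=\widetilde{\mathbf E}_{K_\infty}$.

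### 4.1. Approximation by coboundaries

**Lemma 4.1.** *The set $\mathcal F$ of continuous $\gamma$-invariant linear forms $F\to\mathbf F_p$ is finite, and its elements vanish on $F^{>0}$.*

*Proof.* The continuous linear forms on the local field $E_n=\varphi^{-n}(E)$ form a line over $E_n$. Suppose that $\lambda\ne0$ and $x\mapsto\lambda(gx)$ are two $\gamma$-invariant forms on $E_n$. Then $\gamma(g)=g$, so $g\in k$ by Lemma 2.1. There are thus at most $|k|$ invariant forms on $E_n$. Since the increasing union of the $E_n$ is dense in $F$, we get $|\mathcal F|\le|k|$.

Composition with $\varphi$ permutes the finite set $\mathcal F$. So for $\lambda\in\mathcal F$ we have $\lambda\circ\varphi^n=\lambda$ for arbitrarily large $n$. If $v(x)>0$, then $\varphi^n(x)\to0$, and therefore $\lambda(x)=0$. ∎

**Lemma 4.2.** (i) *$H^n(G_K,\widetilde{\mathbf E}^{++})=0$ for $n\neq1$.*

(ii) *If $f$ is a $1$-cocycle with values in $\widetilde{\mathbf E}^{++}$ and $a>0$, there is $y\in\widetilde{\mathbf E}$ with $v(f-\partial y)>a$.*

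*Proof.* The case $n=0$ of (i) follows from Lemma 2.1. For $r\ge1$, let $Y_r=\widetilde{\mathbf E}^{>0}/\widetilde{\mathbf E}^{>r}$, a discrete module. By Lemma 1.3,
$$H^n(G_K,Y_r)=H^n(\Gamma,F^{>0}/F^{>r}).$$
This vanishes for $n\ge2$. For $n=1$ it is the cokernel of $\gamma-1$, so the transition maps in $r$ are surjective. The Milnor sequence for $\widetilde{\mathbf E}^{++}=\varprojlim Y_r$ gives (i).

For (ii), Lemma 1.3 allows us to assume that $f$ is inflated from $\Gamma$, with values in $F^{>0}$. Every linear form on $F/((\gamma-1)F+F^{>a})$ defines an element of $\mathcal F$, and so kills $f(\gamma)$. Hence there is $y\in F$ with $v(f(\gamma)-(\gamma-1)y)>a$. The cocycle relation and continuity give $v(f-\partial y)>a$. ∎

### 4.2. Expansion of a cocycle

Let $Z$ be the group of continuous $1$-cocycles $G_K\to\widetilde{\mathbf E}^{++}$ that vanish on $G_{K_\pi}$. By Lemma 1.3,
$$H^1(G_K,\widetilde{\mathbf E}^{++})=Z/\partial(\widetilde{\mathbf E}_{K_\pi}^{>0}).$$

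**Lemma 4.3.** *The elements of $Z$ are exactly the sums*
$$\sum_{\alpha\ne0,\ \theta(\alpha)>0}a_\alpha\,\partial u^\alpha\qquad(a_\alpha\in k)$$
*having finitely many nonzero terms in each range $\theta(\alpha)\le N$. The coefficients are unique.*

*Proof.* Such a sum converges uniformly and belongs to $Z$. Its nonzero terms have distinct valuations, which gives uniqueness.

Conversely, let $f\in Z$ and $a>0$, and choose $y$ as in Lemma 4.2(ii). Since $f$ vanishes on $G_{K_\pi}$, the class of $y$ modulo $\widetilde{\mathbf E}^{>a}$ is fixed by that group. By Lemma 1.3 we may assume that $y\in\widetilde{\mathbf E}_{K_\pi}$.

Remove from $y$ its constant term and the terms with $\theta(\alpha)>ea$. As $\theta(\alpha)>\alpha$, what remains is a finite sum $y_a$, and we still have $v(f-\partial y_a)>a$. In particular $v(\partial y_a)>0$. By Lemma 2.1, all exponents of $y_a$ satisfy $\theta(\alpha)>0$.

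If $a'>a$, then $v(\partial(y_{a'}-y_a))>a$. By Lemma 2.1 again, $y_{a'}$ and $y_a$ have the same coefficients in the range $\theta(\alpha)\le ea$. Letting $a$ tend to infinity gives the expansion of $f$. ∎

**Proposition 4.4.** *The classes of the $\partial(bu^{-i})$, for $b\in B$ and $i\in I$, form a basis of $H^1(G_K,\widetilde{\mathbf E}^{++})$ over $\mathbf F_p((\varphi))$.*

*Proof.* The exponents with $\theta(\alpha)>0$ are of two kinds.

- If $\alpha>0$, then $\alpha<\theta(\alpha)\le(1+e^*)\alpha$. So the sums of Lemma 4.3 supported on positive exponents are exactly the elements of $\partial(\widetilde{\mathbf E}_{K_\pi}^{>0})$.
- If $\alpha=-p^ji$ with $i\in I$, then $\theta(\alpha)=p^j(e^*-i)$. The finiteness condition says that $j$ is bounded below.

Since $k\,\partial u^{-p^ji}=\varphi^j(k\,\partial u^{-i})$, the sums of the second kind form the $\mathbf F_p((\varphi))$-vector space with the stated basis. ∎

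### 4.3. The main result

The field $K$ is again arbitrary. Let
$$\delta:\mathbf M(T)\to H^1(G_K,\mathbf A_{\rm inf}\otimes T)\to H^1(G_K,\widetilde{\mathbf A}^{++}\otimes T)$$
be the connecting map followed by the projection. It is $\mathbf Z_p[\varphi]$-linear, hence $\Lambda_0$-linear when $T$ is finite.

*Proof of Theorem 0.2(ii) and of Theorem 0.1(i), (iii).* We prove that $\delta$ induces an isomorphism on $\Lambda\otimes_{\Lambda_0}\mathbf M(T)$, and that $H^n(G_K,\widetilde{\mathbf A}^{++}\otimes T)=0$ for $n\ne1$.

Suppose first that $pT=0$. Choose a finite Galois extension $L/K$, with group $\Delta$, that contains $\mu_{2p}$ and such that $G_L$ acts trivially on $T$. Over $L$, the map $\delta$ sends the basis of Proposition 2.3 to that of Proposition 4.4. We obtain a $\Delta$-equivariant isomorphism
$$\mathbf F_p((\varphi))\otimes_{\mathbb K}(M_L\otimes T)\xrightarrow{\sim}H^1(G_L,\widetilde{\mathbf E}^{++}\otimes T).$$
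The other cohomology groups of $G_L$ vanish by Lemma 4.2(i). The Hochschild–Serre spectral sequence for the open normal subgroup $G_L$ therefore gives
$$H^n(G_K,\widetilde{\mathbf E}^{++}\otimes T)\cong\mathbf F_p((\varphi))\otimes_{\mathbb K}H^{n-1}(\Delta,M_L\otimes T).$$
By Proposition 3.1, $M_L\otimes T$ is free over $\mathbb K[\Delta]$, so this group vanishes for $n\ne1$. For $n=1$ it is $\mathbf F_p((\varphi))\otimes_{\mathbb K}\mathbf M(T)$. The isomorphism is the one induced by $\delta$, since $\delta$ commutes with restriction.

The functor $T\mapsto\Lambda\otimes_{\Lambda_0}\mathbf M(T)$ is exact by Corollary 3.2. The case of finite $T$ follows by dévissage.

For general $T$, the groups $H^1(G_K,\widetilde{\mathbf A}^{++}\otimes T/p^m)\cong(\Lambda\otimes T/p^m)^d$ have surjective transition maps, and we pass to the limit with (1.1). This proves Theorem 0.2(ii) and, by Corollary 3.2, Theorem 0.1(i).

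Theorem 0.1(iii) is the case $T=\mathbf F_p$, combined with Proposition 2.3(ii). ∎

## 5. Application to $\mathbf A_{\rm inf}$ and $\widetilde{\mathbf A}$

### 5.1. Arbitrary coefficients

*Proof of Theorem 0.1(ii).* In view of part (i) and of the decomposition $\mathbf A_{\rm inf}=\breve{\mathbf Z}_p\oplus\widetilde{\mathbf A}^{++}$, we need only show that $H^n(G_K,\breve{\mathbf Z}_p\otimes T)=0$ for $n\ge2$.

Suppose that $pT=0$, and let $I_K$ be the inertia group. It has cohomological dimension $\le1$ [Se2, II.3.3]. The groups $H^j(I_K,\overline{\mathbf F}_p\otimes T)$ are discrete semilinear $\overline{\mathbf F}_p$-representations of $G_K/I_K$, so they have no higher cohomology. This gives the vanishing when $pT=0$, and then for finite $T$ by dévissage.

It follows that $H^1(G_K,\breve{\mathbf Z}_p\otimes-)$ is right exact on finite representations. The general case then results from (1.1). ∎

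**Proposition 5.1.** *For $n\ne1$, the map $H^n(G_K,\mathbf A_{\rm inf}\otimes T)\to H^n(G_K,\widetilde{\mathbf A}\otimes T)$ is bijective. In degree $1$ there is an exact sequence*
$$0\to\mathbf M(T)\to H^1(G_K,\mathbf A_{\rm inf}\otimes T)\to H^1(G_K,\widetilde{\mathbf A}\otimes T)\to0.$$

*Proof.* Use the long exact sequence attached to $0\to\mathbf A_{\rm inf}\to\widetilde{\mathbf A}\to\widetilde{\mathbf A}^-\to0$ and Corollary 3.2. The connecting map is injective by Theorem 0.2(ii), because $\Lambda$ is faithfully flat over $\Lambda_0$. ∎

### 5.2. A lattice in $\mathbf M(T)$

Put $N^n(T)=H^n(G_K,\widetilde{\mathbf A}^\circ\otimes T)$. The sequence $0\to\breve{\mathbf Z}_p\to\widetilde{\mathbf A}^\circ\to\widetilde{\mathbf A}^-\to0$ shows that $N^n(T)=0$ for $n\ge2$. It also gives the exact sequence
$$0\to(\breve{\mathbf Z}_p\otimes T)^{G_K}\to N^0(T)\to\mathbf M(T)\to H^1(G_K,\breve{\mathbf Z}_p\otimes T)\to N^1(T)\to0.\tag{5.2}$$
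Similarly, $0\to\widetilde{\mathbf A}^{++}\to\widetilde{\mathbf A}\to\widetilde{\mathbf A}^\circ\to0$ and Theorem 0.2(ii) give
$$N^0(T)\to\Lambda\otimes_{\Lambda_0}\mathbf M(T)\to H^1(G_K,\widetilde{\mathbf A}\otimes T)\to N^1(T)\to0,\tag{5.3}$$
where the first map is induced by $N^0(T)\to\mathbf M(T)$.

**Lemma 5.4.** *If $pT=0$, then $N^0(T)$ is a finitely generated $\mathbf F_p[\varphi^{\pm1}]$-module of rank $d\dim T$, and $N^1(T)$ is finite.*

*Proof.* Take $L$ as in §4.3. The module $H^0(G_L,\widetilde{\mathbf E}^\circ)$ is finitely generated by Proposition 2.3. With the notation of §4 for the field $L$, Lemma 1.3 gives
$$H^1(G_L,\widetilde{\mathbf E}^\circ)=F/((\gamma-1)F+F^{>0}),$$
which is finite by Lemma 4.1. By inflation–restriction, $N^0(T)$ and $N^1(T)$ are finitely generated. Their ranks are $d\dim T$ and $0$, by Lemma 1.2(ii) and Corollary 3.2. ∎

For $r\ge1$, the operator $\varphi^r-1$ is bijective on $\widetilde{\mathbf E}^{++}$. We therefore have an exact sequence
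$$0\to\mathbf F_{p^r}\to\widetilde{\mathbf E}^\circ\xrightarrow{\varphi^r-1}\widetilde{\mathbf E}^\circ\to0.\tag{5.5}$$

*Proof of Theorem 0.1(iv).* Choose $r$ such that $\varphi^r=1$ on the finite group $N^1(\mathbf F_p)$. By (5.5), this group embeds in $H^2(G_K,\mathbf F_{p^r})$. By local duality, the latter is dual to ${\rm Hom}_{G_K}(\mathbf F_{p^r},\mu_p)$. This is zero, since $\mathbf F_{p^r}$ is unramified and $\mu_p$ is not. So $N^1(\mathbf F_p)=0$.

By dévissage, $N^1(\mathbf Z/p^m)=0$ for all $m$, and the $N^0(\mathbf Z/p^m)$ have surjective transition maps. By (1.1), $N^1(\mathbf Z_p)=0$, and hence $N^0(\mathbf Z_p)/p=N^0(\mathbf F_p)$.

Let $N=N^0(\mathbf Z_p)/W(k)$, an $R$-submodule of $\mathbf M(\mathbf Z_p)\cong\Lambda_0^d$. By Proposition 2.3(i), $N/p$ has basis $(bu^{-i})$ over $R/p$. Lift this basis to $N$. The lifts generate $N$, because $R$ is $p$-adically complete and $N$ is separated. They also form a $\Lambda_0$-basis of $\mathbf M(\mathbf Z_p)$, by Proposition 2.3(ii).

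In this basis, (5.2) and (5.3) give
$$H^1(G_K,\breve{\mathbf Z}_p)\cong(\Lambda_0/R)^d,\qquad H^1(G_K,\widetilde{\mathbf A})\cong(\Lambda/R)^d.$$
We conclude with Theorem 0.1(ii). ∎

*Remark 5.6.* If $pT=0$, the case $r=1$ of (5.5) gives an exact sequence
$$0\to H^0(G_K,T)\to N^0(T)\xrightarrow{\varphi-1}N^0(T)\to H^1(G_K,T)\to N^1(T)\xrightarrow{\varphi-1}N^1(T)\to H^2(G_K,T)\to0.$$
Lemma 5.4 then recovers Tate's formula $\sum(-1)^n\dim H^n(G_K,T)=-d\dim T$, which was not used above. The exponent $d$ in Theorem 0.1 is thus the one in the local Euler–Poincaré formula.
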